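\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\vL}{\varLambda}
\newcommand{\vG}{\varGamma}
\newcommand{\vD}{\varDelta}
\newcommand{\vO}{\varOmega}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cc}{C_{\mathsf{c}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\oplam}{\mbox{\Large $\curlywedge$}}
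\newcommand{\exend}{\hfill $\Diamond$}

\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{On weak model sets of arbitrary density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Weak model sets of maximal or minimal density are known to be pure
  point diffractive. We remove the density condition. For every weak
  model set, we determine the pure point part of the diffraction and
  show that the intensity of the continuous part is at most
  $(\varrho-\varrho_-)(\varrho_+-\varrho)/(\varrho_+-\varrho_-)$, where
  $\varrho$ is the density and $\varrho_\pm$ are its extremal values.
  For $0<\varrho_-<\varrho<\varrho_+$, each intensity allowed by this
  bound occurs for a strictly ergodic Euclidean model set with proper
  window. We also prove a converse to the extremal density theorem. A
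  translation bounded point set in Euclidean space has pure point
  diffraction with consistent phases if and only if it is an increasing
  union, without loss of density, of continuously deformed weak model
  sets of maximal density. For subsets of Meyer sets, no deformation is
  needed.
\end{abstract}

\maketitle

\section{Introduction}

The cut and project method is the main source of aperiodic point sets
with pure point diffraction; see \cite{TAO} for background. When the
boundary of the window is a null set, the diffraction measure is known
explicitly \cite{Hof,Martin}. When the window is merely relatively
compact, one speaks of a \emph{weak model set}. Its density $\varrho$
lies between two values $\varrho_-$ and $\varrho_+$, which are given by
the measures of the interior and of the closure of the window. Baake,
Huck and Strungaru \cite{BHS} proved that the diffraction formula
persists at the two ends of this range, and Keller and Richard \cite{KR}
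obtained closely related results by dynamical methods.

The formula has since been extended to Borel windows in almost every
position \cite{S-Borel,KRS}, on the basis of Moody's uniform
distribution theorem \cite{Moody}. For an arbitrary weak model set,
Strungaru showed that the pure point part of the diffraction is the
transform of some weighted model comb, and that all spectral components
are almost periodic \cite{S-Meyer,S-why}. Lenz, Spindeler and Strungaru
\cite{LSS} characterised pure point diffraction by mean almost
periodicity. They also showed that one arrives at Besicovitch almost
periodicity if one asks for \emph{consistent phases} \cite{Lag}, which
means that the intensities are the squared moduli of the Fourier--Bohr
coefficients. These criteria do not produce a window. The converse
theorems known to us that give a cut and project description concern
special classes, such as regular model sets \cite{BLM,LRS}, substitution
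sets \cite{Lee} or modulated crystals \cite{LLRSS}.

This leaves two questions. What happens between the two extremal
densities? And how far is extremal density from being necessary for pure
point diffraction?

For the first question, we attach to any weak model set a probability
distribution on $[0,1]$-valued functions $f$, which take the place of
the window. The Bragg intensities are the averages of the usual
expressions $\lvert\widehat{f}\,\rvert^2$, and the intensity $\kappa$ of
the continuous part is proportional to the average of $\int f(1-f)$
(Theorem~\ref{thm:main}). This gives a necessary and sufficient
condition for pure point diffraction, as well as the inequality
\[
   \kappa \, \leqslant \,
   \frac{(\varrho-\varrho_-)(\varrho_+-\varrho)}{\varrho_+-\varrho_-}\, ,
\]
whose endpoint cases are the diffraction theorems of \cite{BHS}. There
is no further restriction on $\kappa$. In every Euclidean scheme with
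injective $\star$-map, and for all $0<\varrho_-<\varrho<\varrho_+$, each
value from $0$ up to the bound is realised by a strictly ergodic model
set with proper window (Theorem~\ref{thm:sharp}).

For the second question, we show that maximal density accounts for
\emph{all} point sets in $\RR^d$ that have pure point diffraction with
consistent phases, once one admits increasing unions and deformations.
For subsets of Meyer sets, increasing unions suffice
(Theorem~\ref{thm:converse}). Examples show that neither operation can
be omitted. Without the phase condition, the statement fails for an
individual set, but it holds almost everywhere on the hull. In this
form, it characterises pure point diffraction of uniformly discrete sets
(Corollary~\ref{coro:hull}).

Several of our tools are borrowed. The enlargement of internal space by
characters is taken from \cite{LLRSS,LRS}, and the idea to build a
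scheme from diffraction data goes back to \cite{BM}. Deformed model sets
were studied in \cite{BD,BL2}, and our converse can be seen as a
geometric, pointwise counterpart of the Halmos--von Neumann theorem. The
construction in Section~\ref{sec:euclid} follows the idea of the almost
one-to-one extensions of Furstenberg and Weiss \cite{FW}. For Toeplitz
sequences, which are model sets over odometers \cite{BJL}, this idea is
known to give a great variety of spectra \cite{DL}. Earlier irregular
Euclidean model sets, with positive entropy or with a uniquely ergodic
hull, can be found in \cite{JLO,FGJO}.

\section{Preliminaries and background}

Throughout, $G$ is a $\sigma$-compact, non-compact, locally compact
Abelian group (LCAG). Dual groups are written additively, with pairing
$\langle u,x\rangle$, and carry the Plancherel measure. By a \emph{point
set}, we mean a set $\vL\subseteq G$ whose Dirac comb $\delta_{\vL}$ is
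translation bounded. We fix an increasing van Hove sequence
$\cA=(A_n)_{n\in\NN}$ of relatively compact Borel sets, to which all
averages refer unless stated otherwise.

The \emph{autocorrelation} and the \emph{amplitudes} of a point set
$\vL$ are
\[
  \gamma \, = \lim_{n\to\infty}
  \frac{\delta_{\vL\cap A_n} * \widetilde{\delta_{\vL\cap A_n}}}{\vol(A_n)}
  \qquad\text{and}\qquad
  a_u \, = \lim_{n\to\infty}\frac{1}{\vol(A_n)}
  \sum_{x\in\vL\cap A_n}\overline{\langle u,x\rangle}\, ,
\]
if these limits exist, the first one in the vague topology. The
\emph{diffraction measure} $\widehat{\gamma}$ is positive and splits
into a pure point part $\widehat{\gamma}_{\mathsf{pp}}$ and a continuous
part $\widehat{\gamma}_{\mathsf{c}}$. For $\psi\in\Cc(G)$, one has the
standard relation
\begin{equation}\label{eq:dworkin}
  \lim_{n\to\infty}\frac{1}{\vol(A_n)}\int_{A_n}
  \lvert(\psi*\delta_{\vL})(t)\rvert^2\dd t
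  \, = \, \gamma(\psi*\widetilde{\psi})
  \, = \int_{\widehat{G}}\lvert\widehat{\psi}\rvert^2\dd\widehat{\gamma}
  \, < \, \infty\, ;
\end{equation}
compare \cite{BL,LSS}. We say that $\vL$ has \emph{pure point
diffraction with consistent phases} if $\gamma$ and all $a_u$ exist and
$\widehat{\gamma}=\sum_u\lvert a_u\rvert^2\delta_u$. Put
$\|F\|_{\cA}=\limsup_n\vol(A_n)^{-1}\int_{A_n}\lvert F(t)\rvert\dd t$.

\begin{fact}[\cite{LSS}]\label{fact:LSS}
  A point set\/ $\vL$ has pure point diffraction with consistent phases
  if and only if, for every\/ $\psi\in\Cc(G)$, the function\/
  $\psi*\delta_{\vL}$ is a\/ $\|.\|_{\cA}$-limit of trigonometric
  polynomials. In this case, $\vL$ is generic for an ergodic measure on
  its hull that has pure point dynamical spectrum. \qed
\end{fact}

A \emph{cut and project scheme} (CPS) $(G,H,\cL)$ consists of a
$\sigma$-compact LCAG $H$, with Haar measure $\theta$, and a lattice
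$\cL\subset G\times H$ that projects injectively to $G$ and densely to
$H$. Thus, $\cL=\{(x,x^\star)\mid x\in L\}$ for a countable subgroup $L$
of $G$. The annihilator of $\cL$ has the form
$\{(u,u^\star)\mid u\in L^0\}$ with $L^0\subseteq\widehat{G}$, so that
$\overline{\langle u,x\rangle}=\langle u^\star,x^\star\rangle$ for
$u\in L^0$ and $x\in L$. We write
\[
   D \, = \, \dens(\cL), \qquad
   \oplam(W) \, = \, \{x\in L\mid x^\star\in W\}, \qquad
   \omega_g \, = \sum_{x\in L} g(x^\star)\,\delta_x \, .
\]
If $W$ is relatively compact, $\oplam(W)$ is uniformly discrete and is
called a \emph{weak model set}. We allow null sets as windows. A compact
window $W\neq\varnothing$ is \emph{proper} if $W=\overline{W^\circ}$.
The next two results are well known; see \cite{Hof,Martin,LR,RS}.
Riemann integrable functions are understood to be bounded and compactly
supported.

\begin{fact}\label{fact:ud}
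  Let\/ $g$ be Riemann integrable on\/ $H$, and let\/
  $u\in\widehat{G}$. For any van Hove sequence, and uniformly in\/
  $t\in G$, one has
\[
  \lim_{n\to\infty}\frac{1}{\vol(A_n)}\sum_{x\in L\cap(t+A_n)}
  g(x^\star)\,\overline{\langle u,x\rangle} \, = \,
  \begin{cases} D\,\widehat{g}(-u^\star), & u\in L^0,\\
  0, & u\notin L^0. \end{cases}
\]
\end{fact}

\begin{fact}\label{fact:psf}
  If\/ $c\in\Cc(H)$ is positive definite, the measure\/ $\omega_c$ is
  Fourier transformable, with\/
  $\widehat{\omega_c}=D\sum_{u\in L^0}\widehat{c}(-u^\star)\,\delta_u$.
  \qed
\end{fact}

By Fact~\ref{fact:ud}, the lower and the upper density of a weak model
set $\oplam(W)$ lie between
\[
    \varrho_- \, = \, D\,\theta(W^\circ) \qquad\text{and}\qquad
    \varrho_+ \, = \, D\,\theta(\overline{W})\, ;
\]
see \cite{HR}. Following \cite{BHS}, the set has \emph{maximal density}
if its density exists and equals $\varrho_+$, and \emph{minimal density}
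if it equals $\varrho_-$.

We shall change the internal space in two ways, neither of which affects
$L$. First, $H$ has a compact subgroup $N$ such that $H/N$ is second
countable; apply \cite[Thm.~8.7]{HeRo} to a compactly generated open
subgroup. Passing to $H/N$ gives a CPS in which each of the old weak
model sets is contained in a weak model set. The second change is the
following one; compare \cite{LLRSS,LRS}.

\begin{lemma}\label{lem:refine}
  For\/ $S\subseteq\widehat{G}$, let\/ $H_S$ be the closure of the image
  of the map\/ $x\mapsto\bigl(x^\star,(\langle u,x\rangle)_{u\in S}\bigr)$
  from\/ $L$ to\/ $H\times(\mathbb{S}^1)^S$. This map is the\/
  $\star$-map of a CPS with internal space\/ $H_S$ whose group\/ $L^0$
  contains\/ $S$. The projection\/ $p\colon H_S\to H$ is onto, and
  preimages of compact sets are compact. If the Haar measure of\/ $H_S$
  is normalised so that\/ $p$ maps it to\/ $\theta$, the constant\/ $D$
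  is unchanged.
\end{lemma}

\begin{proof}
  Since $(\mathbb{S}^1)^S$ is compact, $p$ is a closed map under which
  compact sets have compact preimages. Its image contains $L^\star$, so
  $p$ is onto. The map $\mathrm{id}\times p$ has the same properties and
  sends the new subgroup bijectively to $\cL$. Hence, this subgroup is
  discrete and co-compact. For $u\in S$, the $u$th coordinate is a
  character of $H_S$, which gives $u\in L^0$. The last claim follows
  from Fact~\ref{fact:ud}, applied to $g\in\Cc(H)$ and to $g\circ p$.
\end{proof}

We call this CPS the \emph{$S$-refinement}, and keep the symbols $\star$
and $\theta$ for it. If $H$ is second countable and $S$ is countable,
$H_S$ is second countable. Since $L$ is countable, a countable $S$
suffices to make the $\star$-map injective. In particular, every subset
of a weak model set, and hence every subset of a Meyer set, is a weak
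model set for some CPS; compare \cite{S-why}.

\section{Subsets of the visible points as guiding examples}
\label{sec:example}

The following informal discussion is not used in any proof. The set $V$
of visible points of $\ZZ^2$ is a weak model set of maximal density
$6/\pi^2$ relative to centred discs. Its window $W$ is a compact, nowhere
dense subset of $H=\prod_p\ZZ^2/p\ZZ^2$; see \cite{BMP,BHS}. Let us
discard one half of its points in three different ways.

First, let $V_{\mathrm{a}}$ keep each point independently with
probability $\frac12$. Almost surely, its autocorrelation is
$\frac14\gamma_V+\frac14\dens(V)\,\delta_0$, so its diffraction has a
constant background. Here, the window has turned into the function
$\frac12\, 1_W$.

Next, let
$V_{\mathrm{b}}=\{x\in V\mid\sqrt2\,x_1\bmod 1\in[0,\frac12)\}$. This set
is pure point diffractive, but it has Bragg peaks at irrational
positions, which the original CPS cannot produce. Its natural window is
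$W\times[0,\frac12)$, in a refinement.

Finally, let $V_{\mathrm{c}}=\{x\in V\mid x_1>0\}$. Since $V=-V$, its
autocorrelation is $\frac12\gamma_V$. The diffraction is pure point, but
the central intensity is $\frac12\dens(V)^2$, while
$\lvert a_0\rvert^2=\frac14\dens(V)^2$. So, the phases are not
consistent. An observer at a random position sees the window $W$ or the
empty window, each with probability $\frac12$.

All three sets have the same density and the same distribution in $H$. A
general formula thus has to allow for functions instead of windows, for
a larger internal space, and for averages. We now show that nothing else
is needed.

\section{Diffraction of arbitrary weak model sets}\label{sec:diffraction}

Let $\vL=\oplam(W)$ be a weak model set whose autocorrelation $\gamma$
exists. This can always be arranged by passing to a subsequence of
$\cA$, because all approximants are supported in the countable,
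uniformly discrete set $\oplam(\overline{W}-\overline{W})$. The density
$\varrho=\gamma(\{0\})$ then exists as well.

In this section, we work in the $\widehat{G}$-refinement, with internal
space $H^\sharp=H_{\widehat{G}}$, so that $u^\star$ is defined for every
$u\in\widehat{G}$. Put $U=p^{-1}(W^\circ)$ and $K=p^{-1}(\overline{W})$.
Then,
\[
   \oplam(U)\subseteq\vL\subseteq\oplam(K), \qquad
   D\,\theta(U)=\varrho_- \, , \qquad D\,\theta(K)=\varrho_+ \, .
\]
A \emph{profile} is a Borel function $f$ on $H^\sharp$ with
$1_U\leqslant f\leqslant 1_K$. We identify it with the measure $f\theta$.

Fix a non-negative $\varphi\in\Cc(G)$ of integral $1$, and put
$\varphi_r=\varphi*1_{A_r}/\vol(A_r)$. The measure
\[
   \nu_{r,t} \, = \, \frac{1}{D}\sum_{x\in\vL}
   \varphi_r(x-t)\,\delta_{x^\star}
\]
records how the points of $\vL$ near $t+A_r$ are distributed in internal
space. The masses of these measures have a common bound $C$. They thus
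lie in the vaguely compact space $\cM$ of positive measures on $K$ of
mass at most $C$. Let $P_{r,n}$ be the distribution of $\nu_{r,t}$ when
$t$ is chosen uniformly from $A_n$. Let $P_r$ be an accumulation point
of $(P_{r,n})_n$, and let $P$ be an accumulation point of $(P_r)_r$, in
the compact space of Radon probability measures on $\cM$. We call any
such $P$ a \emph{profile distribution} of $\vL$, and write $\EE$ for
integration with respect to it.

\begin{prop}\label{prop:profile}
  The measure\/ $P$ is supported on profiles, and one has
\[
   \varrho \, = \, D\;\EE\!\int f\dd\theta \qquad\text{and}\qquad
   \widehat{\gamma}(\{u\}) \, = \,
   D^2\,\EE\,\lvert\widehat{f}(-u^\star)\rvert^2
   \quad\text{for all } u\in\widehat{G}.
\]
\end{prop}

\begin{proof}
  For non-negative $g\in\Cc(H^\sharp)$, we have
  $\nu_{r,t}(g)\leqslant D^{-1}\sum_{x\in L}\varphi_r(x-t)\,g(x^\star)$,
  with equality if $\supp(g)\subseteq U$. By Fact~\ref{fact:ud}, the
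  right-hand side tends to $\theta(g)$ as $r\to\infty$, uniformly in
  $t$. Hence, every $\nu\in\supp(P)$ satisfies
  $\nu(g)\leqslant\theta(g)$, with equality if $\supp(g)\subseteq U$. By
  the Radon--Nikodym theorem, $\nu$ is a profile.

  The van Hove property gives $D\int\nu(K)\dd P_r(\nu)=\varrho$ for each
  $r$, which implies the first formula. For the second, observe that
  $D\,\lvert\widehat{\nu_{r,t}}(-u^\star)\rvert
  =\lvert(\psi*\delta_{\vL})(t)\rvert$ with
  $\psi(s)=\varphi_r(-s)\langle u,s\rangle$. Since
  $\nu\mapsto\widehat{\nu}(-u^\star)$ is continuous on $\cM$,
  Eq.~\eqref{eq:dworkin} yields
\[
   D^2\int_{\cM}\lvert\widehat{\nu}(-u^\star)\rvert^2\dd P_r(\nu)
   \, = \int_{\widehat{G}}\lvert\widehat{\varphi_r}(u-v)\rvert^2
   \dd\widehat{\gamma}(v)\, .
\]
  Here, $\lvert\widehat{\varphi_r}\rvert\leqslant
  \lvert\widehat{\varphi}\rvert$, and $\widehat{\varphi_r}\to 1_{\{0\}}$
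  pointwise. The function $v\mapsto\lvert\widehat{\varphi}(u-v)\rvert^2$
  is $\widehat{\gamma}$-integrable by Eq.~\eqref{eq:dworkin}. So, the
  right-hand side tends to $\widehat{\gamma}(\{u\})$ by dominated
  convergence.
\end{proof}

\begin{theorem}\label{thm:main}
  Let\/ $\vL=\oplam(W)$ be any weak model set, with autocorrelation\/
  $\gamma$ and profile distribution\/ $P$. Then,
  $c=\EE(f*\widetilde{f}\,)$ is a positive definite function in\/
  $\Cc(H^\sharp)$, and
\[
   \widehat{\gamma}_{\mathsf{pp}} \, = \, D\,\widehat{\omega_c}
   \, = \, D^2\sum_{u\in\widehat{G}}
   \EE\,\lvert\widehat{f}(-u^\star)\rvert^2\,\delta_u \, .
\]
  For each\/ $\psi\in\Cc(G)$ such that\/ $\supp(\psi)-\supp(\psi)$
  meets\/ $\oplam(\overline{W}-\overline{W})$ at most in\/ $0$, one has
\begin{equation}\label{eq:kappa}
   \int_{\widehat{G}}\lvert\widehat{\psi}\rvert^2
   \dd\widehat{\gamma}_{\mathsf{c}} \, = \, \kappa\,\|\psi\|_2^2\, ,
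   \qquad\text{where}\quad
   \kappa \, = \, D\;\EE\!\int f\,(1-f)\dd\theta \, .
\end{equation}
  In particular, $\vL$ is pure point diffractive if and only if\/
  $P$-almost every profile is the indicator function of a Borel set.
\end{theorem}

\begin{proof}
  The map $(\nu,v)\mapsto\widehat{\nu}(v)$ is jointly continuous. Thus,
  $w(v)=\EE\,\lvert\widehat{f}(v)\rvert^2$ defines a continuous, even,
  non-negative function on the dual group of $H^\sharp$. For each
  profile $f$ and each $h\in H^\sharp$, Plancherel's theorem gives
\[
   \int\bigl(1+\operatorname{Re}\langle v,h\rangle\bigr)
   \lvert\widehat{f}(v)\rvert^2\dd v
   \, = \, (f*\widetilde{f}\,)(0)+(f*\widetilde{f}\,)(h)\, .
\]
  The integrand is continuous and non-negative, so we may apply $\EE$
  and exchange the two integrations. The case $h=0$ shows that $w$ is
  integrable, and the general case gives
  $c(h)=\int\langle v,h\rangle\,w(v)\dd v$. Hence, $c$ is continuous and
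  positive definite. It vanishes outside $K-K$, and $\widehat{c}=w$ by
  Fourier inversion. Now, Fact~\ref{fact:psf} and
  Proposition~\ref{prop:profile} give the formula for
  $\widehat{\gamma}_{\mathsf{pp}}$.

  Consequently, $\widehat{\gamma}_{\mathsf{c}}$ is the transform of
  $\gamma-D\,\omega_c$. This measure is supported in
  $\oplam(\overline{W}-\overline{W})$, and its weight at $0$ is
  $\varrho-D\,c(0)=D\,\EE\int(f-f^2)\dd\theta$. Its evaluation at
  $\psi*\widetilde{\psi}$ gives Eq.~\eqref{eq:kappa}.

  We may multiply $\psi$ by any character, so that $\widehat{\psi}$ is
  non-zero near any given point. Therefore,
  $\widehat{\gamma}_{\mathsf{c}}=0$ is equivalent to $\kappa=0$, which
  proves the last claim.
\end{proof}

We call $\kappa$ the \emph{diffuse intensity} of $\vL$. By
Eq.~\eqref{eq:kappa}, it depends on $\gamma$ only. When
$\widehat{\gamma}_{\mathsf{c}}$ is a multiple of Haar measure, $\kappa$
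is the factor.

\begin{coro}\label{coro:bound}
  The diffuse intensity of a weak model set of density\/ $\varrho$
  satisfies
\begin{equation}\label{eq:bound}
   0 \, \leqslant \, \kappa \, \leqslant \,
   \frac{(\varrho-\varrho_-)(\varrho_+-\varrho)}{\varrho_+-\varrho_-}\, ,
\end{equation}
  where the fraction is read as\/ $0$ if\/ $\varrho_-=\varrho_+$.
  Otherwise, put\/ $q=(\varrho-\varrho_-)/(\varrho_+-\varrho_-)$. The
  upper bound is attained if and only if\/ $P$ is the point mass at\/
  $1_U+q\,1_{K\setminus U}$.
\end{coro}

\begin{proof}
  The function $f(1-f)$ vanishes outside $K\setminus U$, which settles
  the case $\varrho_-=\varrho_+$. Otherwise, we use
  $D\,\theta(K\setminus U)=\varrho_+-\varrho_-$ and
  $D\,\EE\int_{K\setminus U}f\dd\theta=\varrho-\varrho_-$ to get
\[
   \kappa \, = \, (\varrho_+-\varrho_-)\,q\,(1-q)
   \, - \, D\;\EE\!\int_{K\setminus U}(f-q)^2\dd\theta \, . \qedhere
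\]
\end{proof}

\begin{remark}
  If $\varrho=\varrho_+$, Proposition~\ref{prop:profile} forces $f=1_K$
  almost surely. Theorem~\ref{thm:main} then says that
  $\gamma=D\,\omega_c$ in the original CPS, with
  $c=1_{\overline{W}}*\widetilde{1_{\overline{W}}}$. As this holds along
  every subsequence for which the autocorrelation exists, it holds along
  $\cA$. For $\varrho=\varrho_-$, one gets $W^\circ$ instead of
  $\overline{W}$. With Fact~\ref{fact:psf}, we recover the diffraction
  formulas of \cite[Thms.~7 and 9]{BHS}. The set $V_{\mathrm{a}}$
  attains the upper bound, with $\varrho_-=0$ and $q=\frac12$. \exend
\end{remark}

\section{From pure point diffraction to maximal density}
\label{sec:converse}

The sets $V_{\mathrm{b}}$ and $V_{\mathrm{c}}$ show that pure point
diffraction does not force extremal density in a given CPS. To obtain a
converse, we let the CPS vary and slightly widen the notion of maximal
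density.

\begin{definition}\label{def:sigma}
  A weak model set $\oplam(W)$ has \emph{$\sigma$-maximal density} if
  $W$ is the union of compact sets $W_1\subseteq W_2\subseteq\cdots$
  such that each $\oplam(W_j)$ has maximal density, and if
  $\oplam(W)$ has density $D\,\theta(W)$.

  Assume in addition that $\vartheta\colon W\to G$ has relatively
  compact range and is continuous on each $W_j$, and that
  $x\mapsto x+\vartheta(x^\star)$ is injective on $\oplam(W)$. Then,
  $\{x+\vartheta(x^\star)\mid x\in\oplam(W)\}$ is called a
  \emph{deformed weak model set of $\sigma$-maximal density}.
\end{definition}

Let us call a bounded, uniformly continuous function on $G$
\emph{adapted} to a CPS if it is a $\|.\|_{\cA}$-limit of trigonometric
polynomials with frequencies in $L^0$. The direct statement follows from
an approximation argument of the type used in \cite{BHS,LSS}.

\begin{prop}\label{prop:direct}
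  Let\/ $\vL$ be a deformed weak model set of\/ $\sigma$-maximal
  density. Then, $\psi*\delta_{\vL}$ is adapted for each\/
  $\psi\in\Cc(G)$, with uniformly bounded approximants. The set\/ $\vL$
  has pure point diffraction with consistent phases, and
\[
  \widehat{\gamma} \, = \sum_{u\in L^0}\lvert a_u\rvert^2\,\delta_u\, ,
  \qquad a_u \, = \, D\int_W\langle u^\star,h\rangle\,
  \overline{\langle u,\vartheta(h)\rangle}\dd\theta(h)\, .
\]
\end{prop}

\begin{proof}
  The comb $\delta_{\vL}$ is translation bounded because $\vartheta$ has
  relatively compact range. Fix a compact neighbourhood $O_0$ of
  $\overline{W}$. Given $\eps>0$, choose $j$ and a compact neighbourhood
  $O\subseteq O_0$ of $W_j$ with $D\,\theta(W\setminus W_j)<\eps$ and
  $D\,\theta(O\setminus W_j)<\eps$. Since $\oplam(W_j)$ has density
  $D\,\theta(W_j)$, the set $R=\oplam\bigl((W\cup O)\setminus W_j\bigr)$
  has upper density at most $2\eps$.

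  Let $C$ be a compact neighbourhood of
  $\supp(\psi)+\overline{\vartheta(W)}$. By Tietze's theorem, the
  function $(s,h)\mapsto\psi(s-\vartheta(h))$ extends from $G\times W_j$
  to some $\Psi\in\Cc(G\times H)$ with support in $C\times O$ and
  $\|\Psi\|_\infty\leqslant\|\psi\|_\infty$. The function
  $F(t)=\sum_{x\in L}\Psi(t-x,x^\star)$ comes from a continuous function
  on $(G\times H)/\cL$. It is thus a uniform limit of trigonometric
  polynomials with frequencies in $L^0$, and it is bounded independently
  of $\eps$. From $\lvert\psi*\delta_{\vL}-F\rvert\leqslant
  2\,\|\psi\|_\infty\,(1_C*\delta_R)$, we get
\[
    \|\psi*\delta_{\vL}-F\|_{\cA} \, \leqslant \,
    4\,\eps\,\|\psi\|_\infty\vol(C)\, .
\]
  This proves the first claim, and Fact~\ref{fact:LSS} gives the second.

  For $u\in\widehat{G}$, extend
  $h\mapsto\overline{\langle u,\vartheta(h)\rangle}$ from $W_j$ to some
  $g\in\Cc(H)$ with $\lvert g\rvert\leqslant 1_O$. The limit in
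  Fact~\ref{fact:ud} differs from $a_u$ by at most $4\eps$. For
  $u\in L^0$, it also differs from the stated integral by at most
  $4\eps$. Now, let $\eps\to0$.
\end{proof}

In the next two lemmas, $H$ is second countable and the $\star$-map is
injective. Then, $H$ is not discrete, as otherwise
$\oplam(\{0\})=\{0\}$ would have positive density. Hence,
$\theta(L^\star)=0$.

Let $Z$ be a compact metric space. Consider a set $M\subseteq L$ with
marks $z\colon M\to Z$, and a Borel map $\Phi\colon E\to Z$ on a Borel
set $E\subseteq H$. We say that $(M,z)$ is \emph{distributed along the
graph} of $\Phi$ if, vaguely on $H\times Z$,
\begin{equation}\label{eq:graph}
   m_n \, := \, \frac{1}{\vol(A_n)}\sum_{x\in M\cap A_n}
   \delta_{(x^\star,z(x))} \;\xrightarrow{\;n\to\infty\;}\;
   D\int_E\delta_{(h,\Phi(h))}\dd\theta(h)\, .
\end{equation}

\begin{lemma}\label{lem:graph}
  Let\/ $z\colon L\to Z$ be a map. Assume that the points of\/ $Z$ are
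  separated by those\/ $k\in C(Z)$ for which\/ $k\circ z$ is the
  restriction of an adapted function. Then, $(L,z)$ is distributed along
  the graph of a Borel map\/ $\Phi\colon H\to Z$.
\end{lemma}

\begin{proof}
  Call $k\in C(Z)$ good if, for each compact $C\subseteq H$ and each
  $\eps>0$, there is a continuous function $g$ on $H$ with
\begin{equation}\label{eq:good}
   \limsup_{n\to\infty}\int_{C\times Z}\lvert k(\zeta)-g(h)\rvert
   \dd m_n(h,\zeta) \, < \, \eps \, .
\end{equation}
  Suppose that $k\circ z=F|_L$ with $F$ adapted. By uniform continuity,
  we can make $\|F-\varphi*F\|_\infty$ as small as we like with a
  non-negative $\varphi\in\Cc(G)$. For any trigonometric polynomial $T$,
\[
   \sum_{x\in\curlywedge(C)\cap A_n}
   \bigl\lvert\bigl(\varphi*(F-T)\bigr)(x)\bigr\rvert \, \leqslant \,
   \Bigl(\sup_{t\in G}\sum_{x\in\curlywedge(C)}\varphi(x-t)\Bigr)
   \int_{A_n-\supp(\varphi)}\lvert F(t)-T(t)\rvert\dd t \, .
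\]
  If the frequencies of $T$ lie in $L^0$, then
  $(\varphi*T)(x)=g(x^\star)$ on $L$, for a trigonometric polynomial $g$
  on $H$. By the van Hove property, $k$ is good. The good functions form
  a closed, self-adjoint subalgebra of $C(Z)$ that contains the
  constants. By the Stone--Weierstrass theorem, every $k\in C(Z)$ is
  good.

  Eq.~\eqref{eq:good} and Fact~\ref{fact:ud} now show that
  $m_n(g_0\otimes k)$ converges for all $g_0\in\Cc(H)$ and $k\in C(Z)$.
  So, $(m_n)$ has a vague limit, whose projection to $H$ is $D\,\theta$.
  Write this limit as $D\int\delta_h\otimes\pi_h\dd\theta(h)$, with
  probability measures $\pi_h$ on $Z$. Eq.~\eqref{eq:good} and the
  triangle inequality give
\[
   D\int_{C^\circ}\int_Z\int_Z\lvert k(\zeta)-k(\zeta')\rvert
   \dd\pi_h(\zeta)\dd\pi_h(\zeta')\dd\theta(h)
   \, \leqslant \, 2\,\eps \, .
\]
  Since $\eps$ and $C$ are arbitrary and $C(Z)$ is separable, $\pi_h$ is
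  a point mass $\delta_{\Phi(h)}$ for almost every $h$.
\end{proof}

The next step turns this statistical information into an exact
description. The windows consist of a compact set that misses $L^\star$,
together with a sequence of lattice points that slowly approaches it.

\begin{lemma}\label{lem:lusin}
  Let\/ $(M,z)$ be distributed along the graph of\/
  $\Phi\colon E\to Z$, with\/ $M^\star$ and\/ $E$ relatively compact.
  Then, $M=\oplam(W)$ has\/ $\sigma$-maximal density for some window\/
  $W=\bigcup_j W_j$. Moreover, $z(x)=\vartheta(x^\star)$ for all\/
  $x\in M$, with a map\/ $\vartheta\colon W\to Z$ that is continuous on
  each\/ $W_j$.
\end{lemma}

\begin{proof}
  By Lusin's theorem, there are compact sets
  $K_1\subseteq K_2\subseteq\cdots\subseteq E\setminus L^\star$ with
  $\theta(K_j)\to\theta(E)$ such that each $\Phi|_{K_j}$ is continuous.
  Fix a metric on $H\times Z$. For $x\in M$, let $d_j(x)$ be the
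  distance from $(x^\star,z(x))$ to the graph of $\Phi|_{K_j}$, which is
  a compact set.

  Fix $j$. By Eq.~\eqref{eq:graph}, applied to open neighbourhoods of
  this graph, there are indices $n_1<n_2<\cdots$ with
\[
   \frac{\card\{x\in M\cap A_n\mid d_j(x)<1/i\}}{\vol(A_n)}
   \, > \, D\,\theta(K_j)-\frac1i
   \qquad\text{for all } n\geqslant n_i \, .
\]
  The set $N_j=\bigcup_i\{x\in M\cap A_{n_{i+1}}\mid d_j(x)<1/i\}$ thus
  has lower density at least $D\,\theta(K_j)$. For each $\eps>0$, only
  finitely many of its points satisfy $d_j(x)\geqslant\eps$.

  Enumerate $M$, and let $M_j$ consist of $N_1\cup\dots\cup N_j$ and the
  first $j$ points of $M$. Since $d_j\leqslant d_i$ for $i\leqslant j$,
  again only finitely many $x\in M_j$ satisfy $d_j(x)\geqslant\eps$. Put
  $W_j=K_j\cup M_j^\star$, and define $\vartheta=\Phi$ on
  $\bigcup_jK_j$ and $\vartheta(x^\star)=z(x)$ for $x\in M$. This is
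  consistent, because the $\star$-map is injective and
  $K_j\cap L^\star=\varnothing$. The graph of $\vartheta|_{W_j}$ is
  compact by construction. Hence, $W_j$ is compact and
  $\vartheta|_{W_j}$ is continuous.

  We have $\oplam(W_j)=M_j$ and $\theta(W_j)=\theta(K_j)$, so
  $\oplam(W_j)$ has maximal density. Finally, $\oplam(W)=M$ has density
  $D\,\theta(E)=D\,\theta(W)$.
\end{proof}

For a general point set, we first have to attach its points injectively
to points of $L$. This needs some room in internal space. Call a CPS
\emph{ample} if $H$ is second countable, the $\star$-map is injective,
and either $H$ is non-compact, or $H$ is compact and $G=L$ is discrete.

\begin{lemma}\label{lem:ample}
  If\/ $G$ admits a CPS, then, for each countable\/
  $S\subseteq\widehat{G}$, it admits an ample CPS with\/
  $S\subseteq L^0$.
\end{lemma}

\begin{proof}
  If $G$ is discrete, start from $H=\{0\}$ and $L=G$. Otherwise, we can
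  start from a non-compact $H$. Indeed, if the given $H$ is compact, $L$
  is a lattice in $G$ and $G/L$ is infinite. Choose a subgroup
  $L'\supseteq L$ with $L'/L$ countably infinite, and take the discrete
  internal space $L'/L$, with lattice $\{(x,x+L)\mid x\in L'\}$. In
  either case, factor out a compact subgroup to make $H$ second
  countable. Then, refine by a countable set that contains $S$ and
  separates the points of $L$.
\end{proof}

\begin{prop}\label{prop:deform}
  Let\/ $G$ be second countable, and fix an ample CPS. Let\/ $\vL$ be a
  point set such that\/ $\psi*\delta_{\vL}$ is adapted for all\/ $\psi$
  in a dense subset of\/ $\Cc(G)$. Then, $\vL$ is a deformed weak model
  set of\/ $\sigma$-maximal density for this CPS.
\end{prop}

\begin{proof}
  Let $Z$ be the vague closure of $\{\delta_{\vL-t}\mid t\in G\}$. It is
  compact and metrisable, and it consists of sums of Dirac measures,
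  possibly with multiplicities. Put $z(x)=\delta_{\vL-x}$ and
  $k_\psi(\omega)=(\psi*\omega)(0)$. Since
  $k_\psi(z(x))=(\psi*\delta_{\vL})(x)$, Lemma~\ref{lem:graph} shows
  that $(L,z)$ is distributed along the graph of some
  $\Phi\colon H\to Z$. We now make two choices in general position
  relative to $\Phi$.

  First, consider the lattice $\cL'=\{(x^\star,-x)\mid x\in L\}$ and the
  Radon measure $m=\int\delta_h\otimes\Phi(h)\dd\theta(h)$ on
  $H\times G$. There is a relatively compact fundamental domain $Q$ of
  $\cL'$ with $m(\partial Q)=0$. If $G=L$, take $Q=H\times\{0\}$.
  Otherwise, all sufficiently small open balls $N$ around a given point
  are relatively compact and inject into $(H\times G)/\cL'$. For all but
  countably many radii, they satisfy $m(\partial N+\cL')=0$. Finitely
  many such balls $N_1,N_2,\ldots$ cover the quotient, and we take
  $Q=\bigcup_i\bigl(N_i\setminus\bigcup_{l<i}(N_l+\cL')\bigr)$.

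  Second, there is a continuous function $\ell\colon G\to\RR$ that is
  injective on the support of $\Phi(h)$ for almost every $h$. To see
  this, let $\ell_1,\ell_2,\ldots$ be continuous $[0,1]$-valued
  functions that separate the points of $G$, and try
  $\ell=\sum_j\xi^j\ell_j$ with $0<\xi<1$. For $s\neq s'$, the equation
  $\ell(s)=\ell(s')$ has only countably many solutions $\xi$. By
  Fubini's theorem, almost every $\xi$ will do.

  For $(h,\omega)\in H\times Z$, list the atoms $s$ of $\omega$ with
  $(h,s)\in Q$, with multiplicities, in non-decreasing order of
  $\ell(s)$. Ties are broken arbitrarily. The length of this list has a
  uniform bound $b$, where $b=1$ if $G=L$. Denote the $i$th entry by
  $s_i(h,\omega)$, and put $s_i(h,\omega)=\infty$, an isolated extra
  point, if the list is shorter. Vague convergence in $Z$ means local
  convergence of the atoms, with multiplicities. By our two choices,
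  each $s_i$ is therefore continuous at $(h,\Phi(h))$ for almost every
  $h$.

  Put $z_i(x)=s_i(x^\star,z(x))$ and
  $M_i=\{x\in L\mid z_i(x)\neq\infty\}$. By the continuous mapping
  theorem, $(M_i,z_i)$ is distributed along a graph over
  $E_i=\{h\mid s_i(h,\Phi(h))\neq\infty\}$, up to a null set. Both $E_i$
  and $M_i^\star$ lie in the projection $Q_H$ of $\overline{Q}$ to $H$.
  For each $y\in\vL$, there is exactly one $x\in L$ with
  $(x^\star,y-x)\in Q$. Hence, $y=x+z_i(x)$ for exactly one pair $(i,x)$
  with $x\in M_i$.

  As the CPS is ample, there are $t_1,\ldots,t_b\in L$ such that the
  sets $Q_H+t_i^\star$ are pairwise disjoint. On the disjoint union
  $M=\bigcup_i(M_i+t_i)$, define $z'(x+t_i)=z_i(x)-t_i$. The marks $z'$
  lie in a compact subset of $G$, and $x\mapsto x+z'(x)$ is a bijection
  from $M$ to $\vL$. Moreover, $(M,z')$ is distributed along a graph
  over $\bigcup_i(E_i+t_i^\star)$. Lemma~\ref{lem:lusin} completes the
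  proof.
\end{proof}

\begin{theorem}\label{thm:converse}
  Let\/ $\vL\subseteq G$ be a point set.
\begin{itemize}
\item[$(1)$] Assume that\/ $\vL$ is contained in a weak model set. Then,
  $\vL$ has pure point diffraction with consistent phases if and only if
  it is a weak model set of\/ $\sigma$-maximal density for some CPS.
\item[$(2)$] Assume that\/ $G$ is second countable and admits a CPS, as
  does\/ $G=\RR^d$. Then, $\vL$ has pure point diffraction with
  consistent phases if and only if it is a deformed weak model set of\/
  $\sigma$-maximal density for some CPS.
\end{itemize}
\end{theorem}

\begin{proof}
  In both parts, sufficiency is Proposition~\ref{prop:direct}. So, let
  $\vL$ have pure point diffraction with consistent phases. By
  Fact~\ref{fact:LSS}, each $\psi*\delta_{\vL}$ is adapted as soon as
  $L^0$ contains a certain countable set. Since $\Cc(G)$ is separable in
  the situation of (2), this part follows from Lemma~\ref{lem:ample} and
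  Proposition~\ref{prop:deform}.

  For (1), we may assume that $\vL\subseteq\oplam(C)$, with $C$ compact
  and $H$ second countable. Let $O\supseteq C$ be open and relatively
  compact. Choose $\psi\in\Cc(G)$ with $0\leqslant\psi\leqslant1$ and
  $\psi(0)=1$ such that $\supp(\psi)-\supp(\psi)$ meets $\oplam(O-O)$ at
  most in $0$. Then, $z=\psi*\delta_{\vL}$ takes values in $Z=[0,1]$ and
  agrees with $1_{\vL}$ on $\oplam(O)$. Pass to a countable refinement
  in which $z$ is adapted and the $\star$-map is injective, and replace
  $C$ and $O$ by their preimages.

  By Lemma~\ref{lem:graph}, $(L,z)$ is distributed along the graph of
  some $\Phi$. Restrict Eq.~\eqref{eq:graph} to the open set
  $O\times(\frac12,1]$. The points that remain are those of $\vL$, and
  their images lie in the compact set $C\times\{1\}$. Hence, $(\vL,z)$
  is distributed along a graph over $\{h\in O\mid\Phi(h)>\frac12\}$, and
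  Lemma~\ref{lem:lusin} applies.
\end{proof}

\begin{remark}
  The condition in (1) can be put more simply: $\vL$ contains weak model
  sets of maximal density whose densities come arbitrarily close to the
  upper density of $\vL$. Indeed, this follows from $\sigma$-maximal
  density, and it implies the condition in Fact~\ref{fact:LSS}. The same
  applies to (2), with continuously deformed weak model sets of maximal
  density. \exend
\end{remark}

\begin{remark}
  The set $V_{\mathrm{c}}$ shows that the phase condition cannot be
  dropped, and $V_{\mathrm{b}}$ shows that one has to change the CPS.
  Deformations are needed as well. For irrational $\alpha$, the set
  $\{n+\frac14\sin(2\pi\alpha n)\mid n\in\ZZ\}\subset\RR$ is covered by
  Proposition~\ref{prop:direct}. Each non-zero difference occurs at most
  twice in it, which is impossible for a weak model set of positive
  density.

  Finally, $\sigma$-maximal density cannot be replaced by extremal
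  density. Let $E\subset\RR/\ZZ$ be a Borel set such that $E$ and its
  complement meet every arc in positive measure. For almost every $h$,
  the set $\vL=\{n\in\ZZ\mid h+n\alpha\in E\}$ satisfies the condition
  in Fact~\ref{fact:LSS} for $G=\ZZ$ and $A_n=[-n,n]$, by Birkhoff's
  theorem. For any Bohr almost periodic $F\geqslant0$ with $F\neq0$, the
  mean of $F\,1_{\vL}$ is then the integral over $E-h$ of a continuous,
  non-negative function that does not vanish identically. It is thus
  positive, and the same holds for $\ZZ\setminus\vL$. In any CPS over
  $\ZZ$, the group $H$ is compact, and $g(n^\star)$, extended by $0$ off
  $L$, is Bohr almost periodic for $g\in C(H)$. So, $\vL=\oplam(W)$
  implies $W^\circ=\varnothing$, $\overline{W}=H$ and
  $\varrho_-<\varrho<\varrho_+$. \exend
\end{remark}

\section{Hull and dynamical spectrum}\label{sec:hull}

On the hull, the phase condition disappears. In this section, $G$ is
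second countable and admits a CPS. Let $\vL$ be uniformly discrete, and
let $\XX_{\vL}$ be the vague closure of its translation orbit, whose
elements we view as point sets. We fix a tempered subsequence $\cB$ of
$\cA$. The pointwise ergodic theorem then holds along $\cB$ for every
invariant probability measure \cite{Lin}.

\begin{theorem}\label{thm:hull}
  For an invariant probability measure\/ $\mu$ on\/ $\XX_{\vL}$, not
  necessarily ergodic, the following statements are equivalent.
\begin{itemize}
\item[$(1)$] The system\/ $(\XX_{\vL},G,\mu)$ has pure point dynamical
  spectrum.
\item[$(2)$] There is a CPS with second countable internal space for
  which\/ $\mu$-almost every\/ $\vG\in\XX_{\vL}$ is a deformed weak
  model set of\/ $\sigma$-maximal density relative to\/ $\cB$.
\end{itemize}
\end{theorem}

\begin{proof}
  With $k_\psi(\vG)=(\psi*\delta_{\vG})(0)$, one has
  $k_\psi(\vG-t)=(\psi*\delta_{\vG})(t)$.

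  Assume (1). Since $L^2(\mu)$ is separable, there are only countably
  many eigenvalues. Choose an ample CPS such that $L^0$ contains them.
  For $\psi\in\Cc(G)$, there are finite sums $e_j$ of eigenfunctions
  with $\sum_j\|k_\psi-e_j\|_1<\infty$. For almost every $\vG$, the
  function $t\mapsto e_j(\vG-t)$ agrees almost everywhere with a
  trigonometric polynomial $T_{j,\vG}$ with frequencies in $L^0$. The
  ergodic theorem gives
\[
   \int\sum_j\|\psi*\delta_{\vG}-T_{j,\vG}\|_{\cB}\dd\mu(\vG)
   \, = \sum_j\|k_\psi-e_j\|_1 \, < \, \infty \, .
\]
  So, $\psi*\delta_{\vG}$ is almost surely adapted, relative to $\cB$.
  Letting $\psi$ run through a countable dense set, we obtain (2) from
  Proposition~\ref{prop:deform}.

  Assume (2), so that $L^0$ is countable. Let $e$ be the component of
  $k_\psi$ that is orthogonal to all eigenfunctions. By the mean ergodic
  theorem, there is a subsequence of $\cB$ along which the averages of
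  $\overline{\langle u,t\rangle}\,e(\vG-t)$ tend to $0$, for all
  $u\in L^0$ and almost every $\vG$. The averages of
  $\lvert e(\vG-t)\rvert^2$ are almost surely bounded. Since the
  approximants in Proposition~\ref{prop:direct} are uniformly bounded,
  they also converge in quadratic mean. Thus, the orbit averages of
  $k_\psi\,\overline{e}$ almost surely tend to $0$ along our
  subsequence, and the ergodic theorem gives
  $\|e\|_2^2=\int k_\psi\,\overline{e}\dd\mu=0$. So, all $k_\psi$ lie in
  the closed span of the eigenfunctions. The continuous functions in
  this span form an algebra \cite{LMS,BL}, and (1) follows from the
  Stone--Weierstrass theorem.
\end{proof}

\begin{coro}\label{coro:hull}
  Let\/ $\vL$ be uniformly discrete, with autocorrelation\/ $\gamma$.
  Let\/ $\mu$ be any accumulation point of the distributions of\/
  $\vL-t$, with\/ $t$ chosen uniformly from\/ $A_n$. Then,
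  $\widehat{\gamma}$ is a pure point measure if and only if\/ $\mu$
  satisfies condition\/ $(2)$ of Theorem~$\ref{thm:hull}$.
\end{coro}

\begin{proof}
  The measure $\mu$ is invariant, and $\gamma$ is the autocorrelation of
  $(\XX_{\vL},G,\mu)$ by Eq.~\eqref{eq:dworkin}. For any invariant
  measure, pure point diffraction is equivalent to pure point dynamical
  spectrum \cite[Thm.~7]{BL}.
\end{proof}

\section{Euclidean model sets of intermediate density}\label{sec:euclid}

One might hope to improve Corollary~\ref{coro:bound} for proper windows,
or for repetitive sets with uniform cluster frequencies. We now show
that this is not possible. Fix a CPS $(\RR^d,H,\cL)$ with Euclidean
internal space $H$ and injective $\star$-map, such as the Fibonacci or
the Ammann--Beenker scheme. Fix also numbers
$0<\varrho_-<\varrho<\varrho_+$ and $\kappa$ that satisfy
Eq.~\eqref{eq:bound}, and write
\[
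   q \, = \, \frac{\varrho-\varrho_-}{\varrho_+-\varrho_-}\, , \qquad
   \kappa \, = \, (\varrho_+-\varrho_-)\,q\,(1-\lambda)
   \quad\text{with } q\leqslant\lambda\leqslant1 \, .
\]
Let $C_s=[-s,s)^d$ and $\TT=\RR/\ZZ$, and put
$e(\tau)=\exp(2\pi\mathrm{i}\tau)$. The \emph{average} of a function on
$L$ over a cube is its sum over the points of $L$ in the cube, divided
by the volume. We say that the function has a \emph{uniform mean} if its
averages over $t+C_s$ converge to a constant as $s\to\infty$, uniformly
in $t$.

Since $L$ and $L^0$ are countable, we can choose $\alpha\in\RR$ and
$\beta\in\RR^d$ such that
\begin{equation}\label{eq:generic}
   n\beta+2\alpha w \, \notin \, L^0 \qquad\text{for all }
   (n,w)\in(\ZZ\times L)\setminus\{(0,0)\}\, .
\end{equation}
With the arcs $I=[0,q/\lambda)$ and $I'=[0,\lambda)$ in $\TT$, put
$\chi(x)=1_I(\beta x)\,1_{I'}(\alpha\lvert x\rvert^2)$, where $\beta x$
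is the inner product. The linear phase will produce Bragg peaks, and the
quadratic one a constant background. We begin with a version of Weyl's
equidistribution theorem.

\begin{lemma}\label{lem:weyl}
  Let\/ $g$ be Riemann integrable on\/ $H$, and let\/ $F\subset L$ be
  finite. The averages of\/
  $x\mapsto g(x^\star)\prod_{z\in F}\chi(x+z-y)$ over\/ $t+C_s$ converge
  uniformly in\/ $t,y\in\RR^d$, to a limit that depends on neither. If\/
  $\card(F)\leqslant2$, the limit is\/
  $D\,\theta(g)\int_{\TT}\prod_{z\in F}\bigl(\lambda\,1_I(\tau+\beta z)\bigr)
  \dd\tau$.
\end{lemma}

\begin{proof}
  First, replace $\chi(x)$ in the factor with index $z$ by
  $e(n_z\beta x+m_z\alpha\lvert x\rvert^2)$, with integers $n_z$ and
  $m_z$. Put $n=\sum n_z$, $m=\sum m_z$ and $w=\sum m_z z$. Up to the
  constant factor $e\bigl(\sum_z(n_z\beta z+m_z\alpha\lvert z\rvert^2)\bigr)$,
  we have to average
\[
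   b(x) \, = \, g(x^\star)\,
   e\bigl(\alpha m\lvert x-y\rvert^2+(n\beta+2\alpha w)(x-y)\bigr).
\]
  Let $m=0$. By Fact~\ref{fact:ud} and Eq.~\eqref{eq:generic}, the
  uniform limit is $D\,\theta(g)$ if $(n,w)=(0,0)$, and $0$ otherwise.

  For $m\neq0$, we use van der Corput's argument. Choose distinct
  $w_1,\ldots,w_N\in L$ with $\lvert w_i^\star\rvert\leqslant1$. The
  averages of $b$ and of $b_N=\frac1N\sum_ib(\cdot+w_i)$ differ by
  $o(1)$, uniformly, and $b_N$ is supported in a weak model set that
  does not depend on $N$. Up to a factor of modulus $1$ that does not
  depend on $x$, the product $b(x+w_i)\,\overline{b(x+w_j)}$ equals
\[
   g(x^\star+w_i^\star)\,\overline{g(x^\star+w_j^\star)}\;
   e\bigl(2\alpha m(w_i-w_j)x\bigr),
\]
  which has uniform mean $0$ for $i\neq j$. By the Cauchy--Schwarz
  inequality, the averages of $b$ are eventually $O(N^{-1/2})$,
  uniformly in $t$ and $y$. So, they tend to $0$.

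  If $\card(F)\leqslant2$, the conditions $m=0$ and $w=0$ force all
  $m_z$ to vanish. The limit is then $D\,\theta(g)$ times the value that
  one obtains by replacing the two phases in the factor with index $z$
  by $(\tau+\beta z,\tau_z)$ and integrating over $\tau$ and all
  $\tau_z$.

  By linearity and uniform approximation, all of this extends from
  characters to continuous functions on $\TT^2$. Finally, enclose
  $1_{I\times I'}$ between two continuous functions with nearly equal
  integrals. The error is controlled by the case $\card(F)=1$.
\end{proof}

The function $\chi$ is not continuous in the topology that $L$ inherits
from $H$. We repair this by copying large pieces of $\chi$ along very
sparse model sets. Say that a set \emph{cuts} a cube if it meets the
cube without containing it.

Put $r_0=1$. For $j=1,2,\ldots$, we choose a number
$s_j\geqslant20\,r_{j-1}$ and put $r_j=100\,j\,s_j$. We then define a
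set $B_j\subset\RR^d$ and choose an open ball $\vD_j\subset H$ around
$0$ with $\partial\vD_j\cap L^\star=\varnothing$, as follows. Write
$Y_i=\oplam(\vD_i)$. Start from $E_j^j=C_{r_j}$. For $i=j-1,\ldots,1$,
let $E_j^i$ be the union of $E_j^{i+1}$ with all cubes $y+C_{5r_i}$,
$y\in Y_i$, that meet it. Put $B_j=E_j^1$. Now, take $\vD_j$ so small
that
\begin{itemize}
\item[(a)] the cubes $y+C_{5r_j}$ with $y\in Y_j$ are pairwise disjoint;
\item[(b)] $(Y_i-y)\cap C_{3r_j}=Y_i\cap C_{3r_j}$ for all $i<j$ and
  $y\in Y_j$.
\end{itemize}
Every sufficiently small ball satisfies (a), because the $\star$-map is
injective, and (b), because $\partial\vD_i\cap L^\star=\varnothing$. The
sets $y+B_j$ with $y\in Y_j$ are the \emph{blocks of level $j$}, and $y$
is the \emph{centre} of such a block. Note that we remain free to take
$s_j$ as large, and then $\vD_j$ as small, as we wish.

\begin{lemma}\label{lem:blocks}
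  One has\/ $C_{r_j}\subseteq B_j\subseteq C_{2r_j}$, so distinct blocks
  of the same level are disjoint. Divide any translate of\/ $C_{r_J}$
  into\/ $(100J)^d$ tiles\/ $c+C_{s_J}$. For all but a fraction\/
  $O(1/J)$ of the tiles, no block of level\/ $\geqslant J$ cuts\/
  $c+C_{2s_J}$. The implied constant depends on\/ $d$ only.
\end{lemma}

\begin{proof}
  From $E_j^i\subseteq E_j^{i+1}+C_{10r_i}$, we get
\begin{equation}\label{eq:blocks}
   E_j^i \, \subseteq \, B_j \, \subseteq \, E_j^i+C_{20r_{i-1}}
   \, \subseteq \, E_j^i+C_{s_i} \qquad (1\leqslant i\leqslant j).
\end{equation}
  The case $i=j$ gives the first claim. For $i<j$ and $y\in Y_i$, the
  set $E_j^i$ does not cut $y+C_{5r_i}$, by (a). So, $B_j$ does not cut
  $y+C_{4r_i}$. By (b), no block of level $j$ cuts such a cube.

  Let $C$ be a translate of $C_{r_J}$. If a block $y+B_i$ cuts $C$, with
  $i\geqslant J$ minimal, then $C\subseteq y+C_{4r_i}$. Hence, no other
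  block of level $\geqslant J$ cuts $C$. Put $N=100J$ and $s=s_J$. At
  most $2dN^{d-1}$ tiles have $c+C_{2s}\not\subseteq C$. It thus remains
  to count the tiles for which $c+C_{2s}$ is cut by this one block. Call
  them bad.

  The set $y+E_i^J$ is a union of axis-parallel cubes with sides at
  least $2Ns$. By Eq.~\eqref{eq:blocks}, the centre $c$ of a bad tile is
  within distance $3s$, in the maximum norm, of a point of one of these
  cubes. From that point, the cube extends by at least $Ns$ in one of
  the two directions of each axis. So, there is a sign vector
  $\sigma\in\{\pm1\}^d$ such that $c+2sl\sigma+C_{2s}$ lies in the block
  for $3\leqslant l\leqslant N/2-3$. Assign such a $\sigma$ to each bad
  tile.

  In a diagonal row of tiles with direction $\sigma$, any $N/4$
  consecutive tiles include at most three bad tiles with this $\sigma$.
  The row thus contains at most twelve of them. There are at most
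  $dN^{d-1}$ rows for each $\sigma$, and the claim follows.
\end{proof}

A point $x\in L$ lies in a block of level $j$ precisely when $x^\star$
lies in
\[
    U_j \, = \bigcup_{z\in L\cap B_j}(z^\star+\vD_j)\, .
\]
This is a locally finite union of balls whose boundaries miss $L^\star$.
The balls are disjoint, because the blocks are and $L^\star$ is dense.
The open set $U_\infty=\bigcup_jU_j$ contains $L^\star$. For
$h\in U_\infty$, take the smallest $j$ with $h\in U_j$, and put
$\eta(h)=\chi(z)$, where $z\in L\cap B_j$ and $h\in z^\star+\vD_j$. Put
$\eta=0$ elsewhere.

Let $b_J$ be the indicator function of the complement of
$U_1\cup\dots\cup U_{J-1}$, and let $a_J=(1-b_J)\,\eta$. Both functions
are locally Riemann integrable and depend only on the levels below $J$.
If $y_J(x)$ is the centre of the block of lowest level $\geqslant J$
that contains $x\in L$, we have
\begin{equation}\label{eq:split}
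   \eta(x^\star) \, = \, \eta_{J,y_J(x)}(x)\, , \qquad\text{where}\quad
   \eta_{J,y}(x) \, = \, a_J(x^\star)+b_J(x^\star)\,\chi(x-y)\, .
\end{equation}

We can now specify our choices. Enumerate the pairs $(g,F)$, where $g$
is the indicator function of a box in $H$ with rational vertices and
$F\subset L$ is finite. By Lemma~\ref{lem:weyl}, the function
$g(x^\star)\prod_{z\in F}\eta_{J,y}(x+z)$ has a uniform mean $m_J(g,F)$
that does not depend on $y$, and the convergence is uniform in $y$.
Choose $s_J$ so large that, for the first $J$ pairs, $F\subset C_{s_J}$
and all averages over translates of $C_{s_J}$ are within $1/J$ of
$m_J(g,F)$. Also, fix in advance a closed box $\vO\subset H$ with
$\partial\vO\cap L^\star=\varnothing$ and $D\,\theta(\vO)>\varrho_+$,
and choose $\vD_J$ so small that
$D\,\theta(U_J\cap\vO)<2^{-J}\varrho_-$.

\begin{prop}\label{prop:means}
  For each Riemann integrable\/ $g$ and each finite\/ $F\subset L$, the
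  function\/ $x\mapsto g(x^\star)\prod_{z\in F}\eta(x^\star+z^\star)$
  has a uniform mean. If\/ $\card(F)\leqslant2$, this mean is
\[
   D\int_H\int_{\TT}g(h)\prod_{z\in F}f_0(h+z^\star,\tau+\beta z)
   \dd\tau\dd\theta(h)\, , \qquad
   f_0(h,\tau) \, = \, \begin{cases} \eta(h), & h\in U_\infty,\\
   \lambda\,1_I(\tau), & h\notin U_\infty.\end{cases}
\]
\end{prop}

\begin{proof}
  Let $(g,F)$ be one of the first $J$ pairs. If no block of level
  $\geqslant J$ cuts $c+C_{2s_J}$, the function $y_J$ is constant on
  this cube. By Eq.~\eqref{eq:split}, the average over the tile
  $c+C_{s_J}$ is then within $1/J$ of $m_J(g,F)$. The averages over all
  other tiles are bounded in terms of $g$. By Lemma~\ref{lem:blocks},
  the average over any translate of $C_{r_J}$ is $m_J(g,F)+O(1/J)$.

  Filling larger cubes with translates of $C_{r_J}$, we see that the
  uniform mean exists and equals $\lim_Jm_J(g,F)$. For
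  $\card(F)\leqslant2$, Lemma~\ref{lem:weyl} shows that $m_J(g,F)$ is
  given by the stated integral, with $a_J(h)+b_J(h)\lambda\,1_I(\tau)$
  in place of $f_0(h,\tau)$. These functions converge to $f_0$ pointwise
  and boundedly. The claim for general $g$ follows by approximation from
  above and below with step functions.
\end{proof}

\begin{theorem}\label{thm:sharp}
  Consider a Euclidean CPS with injective\/ $\star$-map, and let\/
  $0<\varrho_-<\varrho<\varrho_+$ and\/ $\kappa$ satisfy
  Eq.~\eqref{eq:bound}. Then, there is a proper window\/ $W$ with\/
  $D\,\theta(W^\circ)=\varrho_-$, $D\,\theta(W)=\varrho_+$ and\/
  $\partial W\cap L^\star=\varnothing$ such that\/ $\oplam(W)$ has a
  strictly ergodic hull and density\/ $\varrho$, and such that\/
  $\widehat{\gamma}_{\mathsf{c}}$ is\/ $\kappa$ times Lebesgue measure.
\end{theorem}

\begin{proof}
  The function
  $a\mapsto D\,\theta\{h\in\vO\setminus U_\infty\mid h_1\leqslant a\}$
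  is continuous and rises from $0$ to a value above
  $\varrho_+-\varrho_-$. The first coordinates of the points of
  $L^\star$ account for only countably many of its values. Hence, there
  is a closed box $O=\{h\in\vO\mid a\leqslant h_1\leqslant a'\}$ with
  $\partial O\cap L^\star=\varnothing$ and
  $D\,\theta(O\setminus U_\infty)=\varrho_+-\varrho_-$. Since
  $D\,\theta(O\cap U_\infty)<\varrho_-$, there is also a closed box
  $O'$, disjoint from $O$, with $\partial O'\cap L^\star=\varnothing$
  and $D\int(1_{O'}+1_O\,\eta)\dd\theta=\varrho_-$. Put
\[
   \vL \, = \, \{x\in L\mid(1_{O'}+1_O\,\eta)(x^\star)=1\}, \qquad
   W \, = \, \overline{\vL^\star}, \qquad
   f(h,\tau) \, = \, 1_{O'}(h)+1_O(h)\,f_0(h,\tau)\, .
\]

  Let us first examine $W$. The function
  $\bar f(h)=\int_{\TT}f(h,\tau)\dd\tau$ equals $q$ on
  $O\setminus U_\infty$ and equals $1_{O'}+1_O\,\eta$ elsewhere. Let $N$
  be the union of $\partial O$, $\partial O'$ and all spheres
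  $z^\star+\partial\vD_j$. This is a null set that misses $L^\star$.
  Near any point $h\notin N\cup(O\setminus U_\infty)$, the function
  $1_{O'}+1_O\,\eta$ is constant. Since $L^\star$ is dense, such a point
  lies in $W^\circ$ if $\bar f(h)=1$, and outside $W$ if $\bar f(h)=0$.
  This applies to all points of $L^\star$. So, $\vL=\oplam(W)$, the
  window $W$ is proper, and $\partial W\cap L^\star=\varnothing$.

  By Proposition~\ref{prop:means}, $g(x^\star)\,1_{\vL}(x)$ has mean
  $D\int g\bar f\dd\theta$ for all $g\in\Cc(H)$. A comparison with
  Fact~\ref{fact:ud} gives $\bar f=1$ almost everywhere on $W^\circ$,
  and $\bar f=0$ almost everywhere outside $W$. Since $0<q<1$, we
  conclude that $\partial W=O\setminus U_\infty$ and
  $W^\circ=\{\bar f=1\}$, up to null sets. This gives the claimed
  measures of $W^\circ$ and $W$, and the density
  $\varrho_-+q\,(\varrho_+-\varrho_-)=\varrho$.

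  The set $\vL$ is repetitive because
  $\partial W\cap L^\star=\varnothing$. By Proposition~\ref{prop:means},
  each non-empty product $\prod_{z\in F}1_{\vL}(x+z)$ has a uniform
  mean, so $\vL$ has uniform cluster frequencies. Its hull is therefore
  strictly ergodic \cite{Martin,LMS}, and its autocorrelation does not
  depend on the van Hove sequence.

  By Eq.~\eqref{eq:generic}, the $\{\beta\}$-refinement has internal
  space $H\times\TT$ and $\star$-map $x\mapsto(x^\star,\beta x)$. For
  $z\in L\setminus\{0\}$, Proposition~\ref{prop:means} gives
  $\gamma(\{z\})=D\,(f*\widetilde{f}\,)(z^\star,\beta z)$. At the
  origin,
\[
   \gamma(\{0\})-D\,(f*\widetilde{f}\,)(0)
   \, = \, D\int_H\int_{\TT}f\,(1-f)\dd\tau\dd\theta
   \, = \, (\varrho_+-\varrho_-)\,q\,(1-\lambda) \, = \, \kappa \, .
\]
  Thus, $\gamma=D\,\omega_{f*\widetilde{f}}+\kappa\,\delta_0$ in this
  refinement. By Fact~\ref{fact:psf}, the first term has a pure point
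  transform, and the second gives $\kappa$ times Lebesgue measure.
\end{proof}

\begin{remark}
  For proper windows with boundary of positive measure in such a CPS,
  Corollary~\ref{coro:bound} and Theorem~\ref{thm:sharp} determine all
  quadruples $(\varrho_-,\varrho,\varrho_+,\kappa)$ with intermediate
  density. In particular, the two extremal densities are the only ones
  that enforce pure point diffraction, even among strictly ergodic model
  sets. At every other density, both pure point and mixed spectra occur.
  \exend
\end{remark}

\begin{thebibliography}{99}

\bibitem{TAO}
M.~Baake and U.~Grimm,
\textit{Aperiodic Order. Vol.~1: A Mathematical Invitation},
Cambridge University Press, Cambridge (2013).

\bibitem{BHS}
M.~Baake, C.~Huck and N.~Strungaru,
On weak model sets of extremal density,
\textit{Indag.\ Math.} \textbf{28} (2017) 3--31; arXiv:1512.07129.

\bibitem{BJL}
M.~Baake, T.~J\"ager and D.~Lenz,
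Toeplitz flows and model sets,
\textit{Bull.\ London Math.\ Soc.} \textbf{48} (2016) 691--698.

\bibitem{BL}
M.~Baake and D.~Lenz,
Dynamical systems on translation bounded measures: pure point dynamical
and diffraction spectra,
\textit{Ergodic Theory Dynam.\ Systems} \textbf{24} (2004) 1867--1893.

\bibitem{BL2}
M.~Baake and D.~Lenz,
Deformation of Delone dynamical systems and pure point diffraction,
\textit{J.\ Fourier Anal.\ Appl.} \textbf{11} (2005) 125--150.

\bibitem{BLM}
M.~Baake, D.~Lenz and R.V.~Moody,
Characterization of model sets by dynamical systems,
\textit{Ergodic Theory Dynam.\ Systems} \textbf{27} (2007) 341--382.

\bibitem{BM}
M.~Baake and R.V.~Moody,
Weighted Dirac combs with pure point diffraction,
\textit{J.\ Reine Angew.\ Math.} \textbf{573} (2004) 61--94.

\bibitem{BMP}
M.~Baake, R.V.~Moody and P.A.B.~Pleasants,
Diffraction from visible lattice points and $k$th power free integers,
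\textit{Discrete Math.} \textbf{221} (2000) 3--42.

\bibitem{BD}
G.~Bernuau and M.~Duneau,
Fourier analysis of deformed model sets,
in: \textit{Directions in Mathematical Quasicrystals},
AMS, Providence, RI (2000), pp.~43--60.

\bibitem{DL}
T.~Downarowicz and Y.~Lacroix,
Almost 1-1 extensions of Furstenberg--Weiss type and applications to
Toeplitz flows,
\textit{Studia Math.} \textbf{130} (1998) 149--170.

\bibitem{FGJO}
G.~Fuhrmann, E.~Glasner, T.~J\"ager and C.~Oertel,
Irregular model sets and tame dynamics,
\textit{Trans.\ Amer.\ Math.\ Soc.} \textbf{374} (2021) 3703--3734.

\bibitem{FW}
H.~Furstenberg and B.~Weiss,
On almost 1-1 extensions,
\textit{Israel J.\ Math.} \textbf{65} (1989) 311--322.

\bibitem{HeRo}
E.~Hewitt and K.A.~Ross,
\textit{Abstract Harmonic Analysis I}, 2nd ed., Springer, New York (1979).

\bibitem{Hof}
A.~Hof,
On diffraction by aperiodic structures,
\textit{Commun.\ Math.\ Phys.} \textbf{169} (1995) 25--43.

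\bibitem{HR}
C.~Huck and C.~Richard,
On pattern entropy of weak model sets,
\textit{Discrete Comput.\ Geom.} \textbf{54} (2015) 741--757.

\bibitem{JLO}
T.~J\"ager, D.~Lenz and C.~Oertel,
Model sets with positive entropy in Euclidean cut and project schemes,
\textit{Ann.\ Sci.\ \'Ec.\ Norm.\ Sup\'er.} \textbf{52} (2019) 1073--1106.

\bibitem{KR}
G.~Keller and C.~Richard,
Dynamics on the graph of the torus parametrization,
\textit{Ergodic Theory Dynam.\ Systems} \textbf{38} (2018) 1048--1085.

\bibitem{KRS}
G.~Keller, C.~Richard and N.~Strungaru,
Spectrum of weak model sets with Borel windows,
\textit{Canad.\ Math.\ Bull.} \textbf{66} (2023) 411--427.

\bibitem{Lag}
J.C.~Lagarias,
Mathematical quasicrystals and the problem of diffraction,
in: \textit{Directions in Mathematical Quasicrystals},
AMS, Providence, RI (2000), pp.~61--93.

\bibitem{Lee}
J.-Y.~Lee,
Substitution Delone sets with pure point spectrum are inter-model sets,
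\textit{J.\ Geom.\ Phys.} \textbf{57} (2007) 2263--2285.

\bibitem{LLRSS}
J.-Y.~Lee, D.~Lenz, C.~Richard, B.~Sing and N.~Strungaru,
Modulated crystals and almost periodic measures,
\textit{Lett.\ Math.\ Phys.} \textbf{110} (2020) 3435--3472.

\bibitem{LMS}
J.-Y.~Lee, R.V.~Moody and B.~Solomyak,
Pure point dynamical and diffraction spectra,
\textit{Ann.\ Henri Poincar\'e} \textbf{3} (2002) 1003--1018.

\bibitem{LR}
D.~Lenz and C.~Richard,
Pure point diffraction and cut and project schemes for measures: the
smooth case,
\textit{Math.\ Z.} \textbf{256} (2007) 347--378.

\bibitem{LRS}
D.~Lenz, C.~Richard and N.~Strungaru,
Which Meyer sets are regular model sets? A characterization via almost
periodicity, arXiv:2410.22536.

\bibitem{LSS}
D.~Lenz, T.~Spindeler and N.~Strungaru,
Pure point diffraction and mean, Besicovitch and Weyl almost
periodicity, arXiv:2006.10821.

\bibitem{Lin}
E.~Lindenstrauss,
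Pointwise theorems for amenable groups,
\textit{Invent.\ Math.} \textbf{146} (2001) 259--295.

\bibitem{Moody}
R.V.~Moody,
Uniform distribution in model sets,
\textit{Canad.\ Math.\ Bull.} \textbf{45} (2002) 123--130.

\bibitem{RS}
C.~Richard and N.~Strungaru,
Pure point diffraction and Poisson summation,
\textit{Ann.\ Henri Poincar\'e} \textbf{18} (2017) 3903--3931.

\bibitem{Martin}
M.~Schlottmann,
Generalized model sets and dynamical systems,
in: \textit{Directions in Mathematical Quasicrystals},
AMS, Providence, RI (2000), pp.~143--159.

\bibitem{S-Meyer}
N.~Strungaru,
Almost periodic measures and Meyer sets, arXiv:1501.00945.

\bibitem{S-Borel}
N.~Strungaru,
Model sets with precompact Borel windows, arXiv:2012.06912.

\bibitem{S-why}
N.~Strungaru,
Why do (weak) Meyer sets diffract?, arXiv:2101.10513.

\end{thebibliography}

\end{document}
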